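\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\title{On the Lowest Rate of Storage over Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In storage over a graph, each node holds a function of $K$ independent source symbols, and the two ends of each edge must recover the source symbol that labels the edge. The capacity is the largest ratio of source size to node size. We show that for every $K$, the lowest capacity among all graphs is exactly
\[
\Big[(2K+1)\tbinom{2K}{K}4^{-K}-1\Big]^{-1},
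\]
which is $2,\ 8/7,\ 16/19,\ 128/187,\dots$ and is asymptotic to $\frac12\sqrt{\pi/K}$. This value is also the capacity of almost every graph. More generally, we find the entire capacity region of almost every graph when the sources have different sizes. The converse holds for all codes. The matching code is explicit and linear over any finite field, and it works on every graph. It combines a Clifford algebra attached to the graph with an Ulrich module. The method also gives the lowest capacity asymptotically when each edge demands several sources, and asymptotically within a factor of $1.6$ for uniform hypergraphs of any fixed edge size.
\end{abstract}

\section{Introduction}

Storage over graphs \cite{SG,LSsecure,LS} models a distributed system in which different pairs of servers answer different requests. There are $K$ independent source symbols $W_1,\dots,W_K$ of $L_w$ bits each. Every node of a graph stores $L_v$ bits, every edge is labeled by one source symbol, and that symbol must be decodable from the two ends of the edge. An example is shown in Fig.~\ref{fig:g2}. The capacity of the graph is the supremum of $L_w/L_v$.

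\begin{figure}[h]
\centering
\begin{tikzpicture}
\node[draw,minimum size=8mm] (a) at (0,1.8) {$V_{00}$};
\node[draw,minimum size=8mm] (b) at (0,0) {$V_{01}$};
\node[draw,minimum size=8mm] (c) at (3,1.8) {$V_{10}$};
\node[draw,minimum size=8mm] (d) at (3,0) {$V_{11}$};
\draw[thick] (a)--(c) (a)--(d) (b)--(c) (b)--(d);
\draw[thick,dashed,red] (a)--(b) (c)--(d);
\draw[thick] (4.5,1.3)--(5.3,1.3) node[right] {$W_1$};
\draw[thick,dashed,red] (4.5,0.5)--(5.3,0.5) node[right,black] {$W_2$};
\end{tikzpicture}
\caption{\small The graph $G_2^*$. Its capacity is $8/7$, and no graph with two sources has a lower capacity.}
\label{fig:g2}
\end{figure}

This is a network coding problem, and such problems can be undecidable in general \cite{Li}. Li and Sun \cite{LS} proposed to look for the extremal capacity values. They showed that the three highest are $2$, $3/2$ and $4/3$, and they listed the lowest values, hypergraphs, and edges with several sources as directions for further work. The lowest value has a direct operational meaning: it is the best rate that can be guaranteed for every access pattern.

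Coding each source separately with an MDS code guarantees the rate $2/K$. Coded caching does better. A bipartite graph is a caching network, with caches on one side and broadcast messages on the other. With $K$ files and caches of $M$ files, the scheme of Maddah-Ali and Niesen \cite{MN} has load below $K/M$ for any number of users. Hence bipartite graphs have capacity at least $1/\sqrt K$. Letting each node play both roles gives $1/(2\sqrt K)$ for all graphs. In the other direction, a complete graph with distinct labels has capacity about $\sqrt{2/K}$. These deductions leave a gap of a factor $2\sqrt2$, and for caching itself the converse of \cite{YMA} leaves a gap of about $2$ in the load. To our knowledge, the lowest capacity was not known for any $K\ge2$.

In this work we determine it for every $K$. Let $q_k=\binom{2k}{k}4^{-k}$. On any graph, the $k$-th largest source costs each node at most a fraction $q_k$ of that source's size, and on almost every graph this cost cannot be reduced. The converse comes from a recursion that produces the Catalan numbers. The code comes from operators $x_1,\dots,x_N$, one for each node, such that $x_ix_j+x_jx_i$ picks out the source that labels the edge $\{V_i,V_j\}$. The two arguments are quite different, yet they meet exactly.

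Some of the ingredients are borrowed. The polynomial spaces on which our operators act are due to Eisenbud and Schreyer, who constructed Ulrich bundles on Veronese varieties \cite{ESW} and obtained bundles with prescribed cohomology from products of projective spaces \cite{ES}. We prove the two properties that we need. Exterior algebra has been used for regenerating codes \cite{DLW}, and recursive submodularity arguments on subcubes have been used for secret sharing on graphs \cite{Csirmaz}.

\section{Problem Statement and Definitions}

We use the model of \cite{LS}. The source symbols $W_1,\dots,W_K$ are independent and uniform, with $H(W_k)=L_w$. Write $W=(W_1,\dots,W_K)$ and $[K]=\{1,\dots,K\}$. A graph $G=(\mathcal V,\mathcal E,t)$ consists of nodes $V_1,\dots,V_N$, a set $\mathcal E$ of unordered pairs of distinct nodes, and a labeling $t$ of the edges by source symbols. An edge with label $W_k$ is a $W_k$-edge. Isolated nodes are allowed.

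A storage code assigns to each node a function of $W$ of $L_v$ bits, also denoted by $V_n$, such that
\begin{equation}\label{dec}
H(W_k\mid V_i,V_j)=0\quad\text{for every $W_k$-edge }\{V_i,V_j\}.
\end{equation}
The rate of the code is $L_w/L_v$. The capacity $C(G)$ is the supremum of the rates of all codes, with no restriction on block length. The \emph{lowest capacity} is
\[
C_K^*=\inf\{C(G): G\text{ is a graph with labels in }\{W_1,\dots,W_K\}\}.
\]
When the sources have sizes $L_1,\dots,L_K$, a code has rates $R_k=L_k/L_v$. The capacity region $\cR(G)$ is the closure of the set of rate tuples of all codes.

The results are stated in terms of the numbers
\begin{equation}\label{lambda}
q_k=\binom{2k}{k}4^{-k},\qquad
\lambda_K=\sum_{k=1}^Kq_k=(2K+1)q_K-1=\binom{K+\frac12}{K}-1 .
\end{equation}
The closed form follows from $2kq_k=(2k-1)q_{k-1}$, which also shows that $q_k$ is decreasing. By Stirling's formula, $\lambda_K=2\sqrt{K/\pi}-1+O(K^{-1/2})$.

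\subsection{Graph Definitions}

\begin{definition}[First-Difference Graph]
The graph $G_K^*$ is the complete graph on $2^K$ nodes indexed by $\{0,1\}^K$. The edge between two nodes has label $W_k$, where $k$ is the first coordinate in which their indices differ.
\end{definition}

\begin{definition}[$k$-Block]
For $k\in[K]$, a $k$-block of $G_K^*$ is the set of all nodes whose indices begin with a given string of length $k-1$. For $k>K$, a $k$-block is a single node.
\end{definition}

For example, the graph in Fig.~\ref{fig:g2} is a $1$-block made of the $2$-blocks $\{V_{00},V_{01}\}$ and $\{V_{10},V_{11}\}$. In general, for $k\le K$, a $k$-block consists of two $(k+1)$-blocks of equal size, and every edge between them is a $W_k$-edge.

\section{Results}

\subsection{The Lowest Capacity}

Our main result is the following theorem.

\begin{theorem}\label{thm:main}
For every $K\ge1$,
\[
C_K^*=\frac1{\lambda_K}=\frac{1}{(2K+1)\binom{2K}{K}4^{-K}-1}.
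\]
Every graph with $K$ sources has a linear code of rate $1/\lambda_K$ over every finite field. No code on $G_K^*$, linear or not, has a higher rate.
\end{theorem}

The proof is given in Sections \ref{sec:conv} and \ref{sec:ach}. The first values are as follows.
\begin{center}
\begin{tabular}{c|ccccc|c}
$K$ & 1 & 2 & 3 & 4 & 5 & $K\to\infty$\\ \hline
$C_K^*$ & $2$ & $8/7$ & $16/19$ & $128/187$ & $256/437$ & $\sim\frac12\sqrt{\pi/K}$
\end{tabular}
\end{center}
Since $\sqrt\pi/2<1$, the worst graphs for large $K$ are strictly worse than all bipartite graphs.

To see the idea of the converse, take Fig.~\ref{fig:g2} with $L_w=1$, and suppose that $W_1$ is known. The nodes $V_{00}$ and $V_{01}$ together determine $W_2$, so on average one of them leaves at most half of $W_2$ unknown. For the same reason, on average one of $V_{10}$ and $V_{11}$ removes at least half of what remains. The two ends of a $W_1$-edge do recover $W_1$, so their joint entropy is on average at least $1+3/4$. Hence $L_v\ge7/8$. With more sources this argument is nested inside itself.

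We next describe the code for $K=2$. Let $P_0,P_1,P_2$ be the spaces of polynomials in $z$ of degree at most $1,2,3$. Then $P_2=P_0\oplus z^2P_0$. Give node $V_n$ two symbols $\theta_{n,1},\theta_{n,2}$ of square zero. Let all symbols anticommute, except that $\theta_{i,k}\theta_{j,k}+\theta_{j,k}\theta_{i,k}=1$ when $\{V_i,V_j\}$ is a $W_k$-edge. Let $\cC$ be the algebra they generate, and put $x_n=\theta_{n,1}+z\theta_{n,2}$. Then
\[
x_ix_j+x_jx_i=\begin{cases}1&\text{on a $W_1$-edge,}\\ z^2&\text{on a $W_2$-edge.}\end{cases}
\]
View the data as a linear functional on $\cC\otimes P_2$. Its restriction to $\cC\otimes P_0$ is $W_1$, and its restriction to $\cC\otimes z^2P_0$ is $W_2$. Node $V_n$ stores its restriction to $x_n(\cC\otimes P_1)$. The identity above shows that every edge can decode.

To count symbols, split $\cC$ into pieces with basis $c,\ \theta_{n,1}c,\ \theta_{n,2}c,\ \theta_{n,1}\theta_{n,2}c$. A source has $4\cdot2=8$ symbols per piece. The operator $x_n$ has rank $3$ on $c\otimes P_1$. It maps the two middle terms onto the $4$-dimensional space $\theta_{n,1}\theta_{n,2}c\otimes P_2$, and it kills the last term. So a node stores $7$ symbols per piece, and the rate is $8/7$.

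For larger $K$ the operators have the same form. The work lies in finding spaces $P_m$ such that the $K$ sources fill $P_2$ with no overlap and no room to spare, while $P_1$ is as small as possible.

\subsection{The Capacity Region of Almost Every Graph}

The lowest capacity is also the typical one, and the same holds for the whole region. Define
\[
\cR_K^*=\Big\{(R_1,\dots,R_K)\in\mathbb R_{\ge0}^K:\ \sum_{k=1}^Kq_kR_{\pi(k)}\le1\text{ for every permutation $\pi$ of }[K]\Big\}.
\]
Since $q_k$ is decreasing, the binding constraint is the one that lists the rates in decreasing order.

\begin{theorem}\label{thm:region}
Every graph $G$ with $K$ sources satisfies $\cR(G)\supseteq\cR_K^*$. For fixed $K$, all but an exponentially small (in $N$) fraction of the $(K+1)^{\binom N2}$ graphs on $N$ nodes satisfy
\[
\cR(G)=\cR_K^*\qquad\text{and}\qquad C(G)=1/\lambda_K .
\]
\end{theorem}

The proof is given in Section \ref{sec:region}. For example, almost every graph with three sources of sizes $L_1\ge L_2\ge L_3$ needs exactly $\frac12L_1+\frac38L_2+\frac5{16}L_3$ bits per node.

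\subsection{Several Sources per Edge, and Hypergraphs}

We now turn to the two generalizations raised in \cite{LS}. First, let each edge be labeled by a set of $D\le K$ sources, all of which it must decode. Denote the lowest capacity by $C^{\rm set}_{K,D}$.

\begin{theorem}\label{thm:multi}
We have $D\lambda_{\lfloor K/D\rfloor}\le 1/C^{\rm set}_{K,D}\le\lambda_{KD}$. In particular, $C^{\rm set}_{K,D}\sim\frac12\sqrt{\pi/(KD)}$ as $K/D\to\infty$.
\end{theorem}

Second, let each edge be a set of $d$ nodes that must decode one source. Denote the lowest capacity over these $d$-uniform hypergraphs by $C^{\rm hyp}_{K,d}$.

\begin{theorem}\label{thm:hyper}
For all $d\ge2$ and $K\ge1$,
\[
\frac{K}{(d!\,K)^{1/d}+d}\ \le\ \frac1{C^{\rm hyp}_{K,d}}\ \le\ \frac{d^{1/d}}{\Gamma(2-1/d)}\cdot\frac{K}{(d!\,K)^{1/d}} .
\]
\end{theorem}

The factor $d^{1/d}/\Gamma(2-1/d)$ is less than $1.6$ for every $d\ge2$ and tends to $1$ as $d\to\infty$. For $d$-partite hypergraphs, the order $K^{1-1/d}$ can also be deduced from the multi-access caching scheme of \cite{MKR}. Theorems \ref{thm:multi} and \ref{thm:hyper} are proved in Sections \ref{sec:multi} and \ref{sec:hyper}.

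\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}: Converse}\label{sec:conv}

We allow sources of sizes $L_1,\dots,L_K$ and show that every code on $G_K^*$ satisfies
\begin{equation}\label{conv}
L_v\ \ge\ 2^{-K}\sum_{V\in\mathcal V}H(V)\ \ge\ \sum_{k=1}^Kq_kL_k .
\end{equation}
For equal sizes this gives $L_v\ge\lambda_KL_w$.

For $j\ge0$ let $p_j=q_j-q_{j+1}=\frac1{j+1}\binom{2j}{j}2^{-2j-1}$. The recurrence for the Catalan numbers gives
\begin{equation}\label{catalan}
2p_0=1,\qquad 2p_{n+1}=\sum_{j=0}^np_jp_{n-j}\quad(n\ge0).
\end{equation}
For a function $Y$ of $W$, define the remaining uncertainty
\[
E_k(Y)=H(W\mid Y,W_1,\dots,W_{k-1})\quad(k\le K),\qquad E_k(Y)=0\quad(k>K).
\]

\begin{lemma}\label{lem:block}
For every $k\ge1$, every $k$-block $\cB$, and every function $Y$ of $W$,
\begin{equation}\label{block}
\frac1{|\cB|}\sum_{V\in\cB}E_k(Y,V)\ \le\ \sum_{j\ge0}p_jE_{k+j}(Y).
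\end{equation}
\end{lemma}

\begin{proof}
We use downward induction on $k$. For $k>K$ both sides are zero. Let $k\le K$, and split $\cB$ into its two $(k+1)$-blocks $\cB_0$ and $\cB_1$. Take $V\in\cB_0$ and $V'\in\cB_1$. Since $V$ is a function of $W$,
\[
E_k(Y,V)=E_k(Y)-H(V\mid Y,W_1,\dots,W_{k-1}),
\]
and the same holds for $V'$ and for the pair $(V,V')$. Subadditivity of conditional entropy therefore gives
\begin{equation}\label{step}
E_k(Y,V)+E_k(Y,V')\ \le\ E_k(Y)+E_k(Y,V,V')\ =\ E_k(Y)+E_{k+1}(Y,V,V').
\end{equation}
The equality follows from (\ref{dec}), because $\{V,V'\}$ is a $W_k$-edge.

Average (\ref{step}) over $V\in\cB_0$ and $V'\in\cB_1$. The left side becomes twice the left side of (\ref{block}). For the last term, we apply the induction hypothesis twice:
\begin{align*}
\frac1{|\cB_0|}\sum_{V\in\cB_0}\frac1{|\cB_1|}\sum_{V'\in\cB_1}E_{k+1}(Y,V,V')
&\le\sum_{j\ge0}p_j\,\frac1{|\cB_0|}\sum_{V\in\cB_0}E_{k+1+j}(Y,V)\\
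&\le\sum_{j,j'\ge0}p_jp_{j'}E_{k+1+j+j'}(Y).
\end{align*}
The first step uses the block $\cB_1$, with $(Y,V)$ in place of $Y$. The second uses the fact that $\cB_0$ is a disjoint union of $(k+1+j)$-blocks. By (\ref{catalan}), the average of the right side of (\ref{step}) is thus at most $2\sum_{j\ge0}p_jE_{k+j}(Y)$.
\end{proof}

Apply Lemma \ref{lem:block} with $k=1$, $\cB=\mathcal V$, and $Y$ constant. Since $p_0+\dots+p_{k-1}=1-q_k$, we obtain
\[
\sum_{k=1}^KL_k-2^{-K}\sum_{V\in\mathcal V}H(V)\ \le\ \sum_{j\ge0}p_j\sum_{k>j}L_k\ =\ \sum_{k=1}^K(1-q_k)L_k ,
\]
which proves (\ref{conv}). \qed

\subsection{Proof of Theorem \ref{thm:main}: Achievability}\label{sec:ach}

Fix a finite field $\F$. We first define the polynomial spaces, then construct the code, and finally check decoding and the rate.

\subsubsection{Polynomial spaces}\label{sec:poly}

We include a parameter $d\ge2$ for later use. Theorem \ref{thm:main} needs only $d=2$. For $m\ge0$, let
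\[
P_m=\big\{f\in\F[z_1,\dots,z_{K-1}]:\ \deg_{z_l}f\le dl-1+m\ \text{ for }l=1,\dots,K-1\big\}.
\]
Then
\begin{equation}\label{dim}
\dim P_m=\prod_{l=1}^{K-1}(dl+m)=\binom{m/d+K-1}{K-1}\dim P_0 .
\end{equation}
Let $s_k$, $k\in[K]$, be the elementary symmetric polynomial of degree $k-1$ in $z_1,\dots,z_{K-1}$, with $s_1=1$. Each $s_k$ has degree at most one in each variable, so $s_kP_m\subseteq P_{m+1}$. For $K=1$ there are no variables and $P_m=\F$.

Let $\Lambda=\bigoplus_{j=0}^K\Lambda^j$ be the exterior algebra over $\F$ on generators $\xi_1,\dots,\xi_K$. Define
\[
\delta:\Lambda^j\otimes P_m\to\Lambda^{j+1}\otimes P_{m+1},\qquad
\delta(\omega\otimes f)=\sum_{k=1}^K(\xi_k\wedge\omega)\otimes s_kf .
\]

\begin{lemma}\label{lem:sum}
$P_d=s_1^dP_0\oplus\dots\oplus s_K^dP_0$.
\end{lemma}

\begin{lemma}\label{lem:rank}
For $d=2$, the map $\delta:\Lambda\otimes P_1\to\Lambda\otimes P_2$ has rank $\lambda_K\,2^K\dim P_0$.
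\end{lemma}

Both proofs use line bundles on $X=(\mathbb P^1)^{K-1}$ over $\F$. For every integer $m$ put
\[
\cL(m)=\mathcal O\big(d-1+m,\ 2d-1+m,\ \dots,\ (K-1)d-1+m\big),
\]
so that $H^0(\cL(m))=P_m$ for $m\ge0$. We need three standard facts (see \cite{Hartshorne} for background).
\begin{enumerate}
\item[(F1)] If some $a_l$ equals $-1$, then all cohomology of $\mathcal O(a_1,\dots,a_{K-1})$ vanishes. If fewer than $i$ of the $a_l$ are at most $-2$, then its $H^i$ vanishes. This is the K\"unneth formula combined with the cohomology of $\mathbb P^1$.
\item[(F2)] Let $f_1,\dots,f_K$ be sections of a line bundle $\mathcal H$ with no common zero, and let $\cL$ be any line bundle. Then the Koszul complex of sheaves
\[
0\to\Lambda^0\otimes\cL\to\Lambda^1\otimes\cL\otimes\mathcal H\to\dots\to\Lambda^K\otimes\cL\otimes\mathcal H^{\otimes K}\to0,
\]
with differential $\sum_k(\xi_k\wedge)\otimes f_k$, is exact.
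\item[(F3)] Let $0\to\cF_r\to\dots\to\cF_0\to\cG\to0$ be an exact sequence of sheaves with $H^i(\cF_i)=0$ for all $i\ge1$. Then $H^0(\cF_0)\to H^0(\cG)$ is onto. Indeed, if $\mathcal I_i$ is the image of $\cF_i$ in $\cF_{i-1}$, then the cokernel embeds in $H^1(\mathcal I_1)$, and $H^i(\mathcal I_i)$ embeds in $H^{i+1}(\mathcal I_{i+1})$, which is zero for $i\ge r$.
\end{enumerate}
In homogeneous coordinates $[y_l:z_l]$, the $s_k$ are the coefficients of the polynomial $\prod_l(y_lT+z_l)$ in $T$. This product is nonzero at every point of $X$. So the $s_k$ are sections of $\mathcal O(1,\dots,1)$ with no common zero, and (F2) applies both to $(s_k)$ and to $(s_k^d)$.

\begin{proof}[Proof of Lemma \ref{lem:sum}]
Take the Koszul complex of $s_1^d,\dots,s_K^d$ that ends in $\cG=\Lambda^K\otimes\cL(d)$. Its other terms are
\[
\cF_i=\Lambda^{K-1-i}\otimes\cL(-di),\qquad 0\le i\le K-1 .
\]
For $1\le i\le K-1$, the $i$-th entry of $\cL(-di)$ is $-1$. By (F1), $\cF_i$ has no cohomology. By (F3), $P_d=\sum_ks_k^dP_0$. The sum is direct because $\dim P_d=K\dim P_0$ by (\ref{dim}).
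\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
We first show that for all $m\ge1$ and $0\le j\le K$, the sequence
\begin{equation}\label{exact}
\Lambda^{j-1}\otimes P_{m-1}\xrightarrow{\ \delta\ }\Lambda^j\otimes P_m\xrightarrow{\ \delta\ }\Lambda^{j+1}\otimes P_{m+1}
\end{equation}
is exact, where $\Lambda^{-1}=\Lambda^{K+1}=0$. Let $\cG$ be the kernel of the sheaf map $\Lambda^j\otimes\cL(m)\to\Lambda^{j+1}\otimes\cL(m+1)$. Then $H^0(\cG)$ is the kernel of the second map in (\ref{exact}). By (F2), $\cG=0$ if $j=0$, and otherwise $\cG$ is resolved by
\[
\cF_i=\Lambda^{j-1-i}\otimes\cL(m-1-i),\qquad 0\le i\le j-1 .
\]
The $l$-th entry of $\cL(m-1-i)$ is $2l-2+m-i\ge2l-1-i$. It can be at most $-2$ only if $l\le(i-1)/2$. For $i\ge1$ there are fewer than $i$ such $l$, so $H^i(\cF_i)=0$ by (F1). Now (F3) gives the exactness of (\ref{exact}).

For $m\ge0$, let $r(m)$ be the rank of $\delta$ on $\Lambda\otimes P_m$. Applying (\ref{exact}) repeatedly, we see that the rank of $\delta$ on $\Lambda^j\otimes P_m$ is the finite sum
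\[
\sum_{i\ge1}(-1)^{i-1}\binom K{j+i}\dim P_{m+i}.
\]
By (\ref{dim}), $r(m)$ therefore agrees with a real polynomial in $m$ for all $m\ge0$. Exactness also gives
\begin{equation}\label{rec}
r(m)+r(m-1)=2^K\dim P_m=2^K\dim P_0\binom{m/2+K-1}{K-1}\qquad(m\ge1).
\end{equation}
At most one polynomial satisfies (\ref{rec}), since a polynomial $g$ with $g(m)=-g(m-1)$ for all $m\ge1$ is zero. By Pascal's rule, one solution is
\[
r(m)=2^K\dim P_0\left[\binom{m/2+K}{K}-\binom{(m-1)/2+K}{K}\right].
\]
Setting $m=1$ and using (\ref{lambda}) completes the proof.
\end{proof}

\subsubsection{Code construction}

Let $G$ be any graph with $N$ nodes and $K$ sources, and set $d=2$. Let $\cC$ be the $\F$-algebra generated by $\theta_{n,k}$, $n\in[N]$, $k\in[K]$, subject to $\theta_{n,k}^2=0$ and
\begin{equation}\label{cliff}
\theta_{i,k}\theta_{j,l}+\theta_{j,l}\theta_{i,k}=
\begin{cases}1&\text{if $k=l$ and $\{V_i,V_j\}$ is a $W_k$-edge,}\\0&\text{otherwise.}\end{cases}
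\end{equation}
This is the Clifford algebra of the quadratic form $\sum_k\sum u_{i,k}u_{j,k}$, where the inner sum runs over the $W_k$-edges $\{V_i,V_j\}$. We use the basis theorem for Clifford algebras, which holds for every quadratic form over every field \cite{Chevalley}. It states that, for any fixed order of the generators, the products of distinct generators in that order form a basis. In particular, $\dim\cC=2^{NK}$.

For each node define
\[
x_n:\cC\otimes P_m\to\cC\otimes P_{m+1},\qquad x_n(c\otimes f)=\sum_{k=1}^K\theta_{n,k}\,c\otimes s_kf .
\]
Set $L_w=2^{NK}\dim P_0\cdot\log_2|\F|$, and regard each source $W_k$ as a linear functional on $\cC\otimes P_0$. By Lemma \ref{lem:sum}, there is a unique linear functional $w$ on $\cC\otimes P_2$ such that
\begin{equation}\label{w}
w(s_k^2y)=W_k(y)\qquad\text{for all }k\in[K],\ y\in\cC\otimes P_0,
\end{equation}
and $w$ depends linearly on $W$. Node $V_n$ stores the values of $w$ on a basis of the subspace $x_n(\cC\otimes P_1)$.

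\subsubsection{Proof of correctness}

Let $\{V_i,V_j\}$ be a $W_k$-edge. The polynomials $s_a$ commute, so by (\ref{cliff}),
\[
x_ix_j+x_jx_i=\sum_{a,b\in[K]}(\theta_{i,a}\theta_{j,b}+\theta_{j,b}\theta_{i,a})\otimes s_as_b=1\otimes s_k^2 .
\]
Together with (\ref{w}), this shows that for every $y\in\cC\otimes P_0$,
\[
W_k(y)=w\big(x_i(x_jy)\big)+w\big(x_j(x_iy)\big).
\]
Both $x_jy$ and $x_iy$ lie in $\cC\otimes P_1$. So the first term is known to $V_i$ and the second to $V_j$, and (\ref{dec}) holds.

To find $L_v$, fix $n$ and order the generators so that $\theta_{n,1},\dots,\theta_{n,K}$ come first. These $K$ generators anticommute and have square zero. The basis theorem then identifies $\cC$, as a vector space, with $\Lambda\otimes\cC'$, where $\dim\cC'=2^{(N-1)K}$ and left multiplication by $\theta_{n,k}$ acts as $\xi_k\wedge$ on the first factor. Thus $x_n$ is a direct sum of $2^{(N-1)K}$ copies of $\delta$. By Lemma \ref{lem:rank},
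\[
L_v=2^{(N-1)K}\cdot\lambda_K\,2^K\dim P_0\cdot\log_2|\F|=\lambda_KL_w .
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:region}: Capacity Region}\label{sec:region}

Rational points are dense in $\cR_K^*$, so it suffices to achieve those. Take such a point, and relabel the sources so that $R_1\ge\dots\ge R_K$. Put $L_k=LR_k$ and $L_{K+1}=0$, where $L$ is a positive integer chosen below.

Divide the sources into $K$ layers. Layer $j$ contains $L_j-L_{j+1}$ bits of each of $W_1,\dots,W_j$, so source $W_k$ is spread over layers $k,\dots,K$. Store layer $j$ using the binary code of Theorem \ref{thm:main} for $j$ sources, applied to the edges labeled $W_1,\dots,W_j$. Choose $L$ so that each $L_j-L_{j+1}$ is a multiple of the source size of that code. Every $W_k$-edge then recovers all layers of $W_k$, and each node stores
\[
\sum_{j=1}^K\lambda_j(L_j-L_{j+1})=\sum_{k=1}^Kq_kL_k\le L
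\]
bits. Hence $\cR(G)\supseteq\cR_K^*$.

For a permutation $\pi$ of $[K]$, let $G_K^\pi$ be $G_K^*$ with each label $W_k$ replaced by $W_{\pi(k)}$. If $G$ contains $G_K^\pi$ as a subgraph, then (\ref{conv}) gives $\sum_kq_kR_{\pi(k)}\le1$ on $\cR(G)$. If this holds for every $\pi$, then $\cR(G)=\cR_K^*$ and $C(G)=1/\lambda_K$.

Choose $G$ uniformly at random. Each pair of nodes is then, independently and with equal probabilities, a non-edge or an edge with one of the $K$ labels. Fix $\lfloor N/2^K\rfloor$ disjoint groups of $2^K$ nodes. Each group independently forms a copy of a given $G_K^\pi$ with probability at least $c=(K+1)^{-\binom{2^K}{2}}$. So the probability that some $G_K^\pi$ is missing is at most $K!\,(1-c)^{\lfloor N/2^K\rfloor}$. \qed

\subsection{Proof of Theorem \ref{thm:multi}: Several Sources per Edge}\label{sec:multi}

For the lower bound on $1/C^{\rm set}_{K,D}$, form $K'=\lfloor K/D\rfloor$ disjoint groups of $D$ sources, and label $G_{K'}^*$ by these groups. Fix any remaining sources to constants. Each group has $DL_w$ bits, so (\ref{conv}) gives $L_v\ge D\lambda_{K'}L_w$.

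For the upper bound, split each source into $D$ pieces and each node into $D$ virtual nodes. An edge now demands $D^2$ pieces and corresponds to $D^2$ pairs of virtual nodes. Assign one piece to each pair. This gives an ordinary graph with $KD$ sources of $L_w/D$ bits each. By Theorem \ref{thm:main}, each virtual node needs $\lambda_{KD}L_w/D$ bits, so each node needs $\lambda_{KD}L_w$ bits. The asymptotic statement follows from $\lambda_K\sim2\sqrt{K/\pi}$. \qed

\subsection{Proof of Theorem \ref{thm:hyper}: Hypergraphs}\label{sec:hyper}

For the lower bound on $1/C^{\rm hyp}_{K,d}$, take the complete $d$-uniform hypergraph on $N=\lfloor(d!\,K)^{1/d}\rfloor+d$ nodes. It has $\binom Nd\ge(N-d+1)^d/d!\ge K$ edges, so we can label it using every source. The nodes then determine $W$, and hence $NL_v\ge KL_w$. It remains to construct a code for an arbitrary $d$-uniform hypergraph.

\subsubsection{Code construction}

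Let $\F=\F_3$. Let $A$ and $B$ be the $2\times2$ matrices that respectively swap the two coordinates and negate the second one, so $AB=-BA$. On $(\F^2)^{\otimes d}$ define $Y_1=B_1$ and $Y_i=A_{i-1}B_i$ for $2\le i\le d$, where a subscript on $A$ or $B$ names the tensor factor on which it acts. The $Y_i$ are invertible. Two of them anticommute if their indices differ by one, and commute otherwise.

Let $\Pi$ be the set of permutations of $[d]$ that fix $1$, and let $r=|\Pi|=(d-1)!$. Write $[a,b]=ab-ba$ and $[a_1,\dots,a_d]=[\cdots[[a_1,a_2],a_3],\dots,a_d]$. For $j>i$, the product $Y_1\cdots Y_i$ anticommutes with $Y_j$ if $j=i+1$, and commutes with it otherwise. Hence for $\tau\in\Pi$,
\begin{equation}\label{pauli}
[Y_{\tau(1)},\dots,Y_{\tau(d)}]=
\begin{cases}2^{d-1}Y_1\cdots Y_d&\text{if $\tau$ is the identity,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Split each source $W_k$ into $r$ pieces $W_{k,\pi}$, $\pi\in\Pi$. Use the spaces $P_m$ of Section \ref{sec:poly} with $Kr$ in place of $K$, and index the $Kr$ symmetric polynomials as $s_{k,\pi}$. Let $\cC$ be the tensor product of copies of $(\F^2)^{\otimes d}$, one for each pair $(e,\pi)$ of an edge $e$ and a permutation $\pi\in\Pi$.

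Fix an order $v_1,\dots,v_d$ of the nodes of each edge $e$, and let $W_{k(e)}$ be its label. Let $y_v^{e,\pi}$ act on the factor $(e,\pi)$ of $\cC$ as $Y_i$ if $v=v_{\pi(i)}$, and let $y_v^{e,\pi}=0$ if $v\notin e$. Put
\[
x_v=\sum_{e,\pi}y_v^{e,\pi}\otimes s_{k(e),\pi}.
\]
Regard each piece as a linear functional on $\cC\otimes P_0$. By Lemma \ref{lem:sum}, there is a unique functional $w$ on $\cC\otimes P_d$ with $w(s_{k,\pi}^dy)=W_{k,\pi}(y)$ for all $k$, $\pi$ and $y\in\cC\otimes P_0$. Node $v$ stores the restriction of $w$ to $x_v(\cC\otimes P_{d-1})$.

\subsubsection{Proof of correctness}

Fix an edge $e=\{v_1,\dots,v_d\}$ and $\pi\in\Pi$. Operators on different factors of $\cC$ commute, so
\[
[x_{v_{\pi(1)}},\dots,x_{v_{\pi(d)}}]=\sum_{e',\pi'}\big[y^{e',\pi'}_{v_{\pi(1)}},\dots,y^{e',\pi'}_{v_{\pi(d)}}\big]\otimes s_{k(e'),\pi'}^d .
\]
A term vanishes unless $e'$ contains all $d$ nodes, that is, unless $e'=e$. By (\ref{pauli}) with $\tau=\pi'^{-1}\pi$, it also vanishes unless $\pi'=\pi$. So the commutator equals $U\otimes s^d_{k(e),\pi}$ for an invertible operator $U$ on $\cC$.

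The commutator is a signed sum of products of $d$ operators, and each product has some $x_v$ with $v\in e$ as its leftmost factor. Therefore
\[
\cC\otimes s^d_{k(e),\pi}P_0\ \subseteq\ \sum_{v\in e}x_v(\cC\otimes P_{d-1}).
\]
Thus the edge recovers every piece of $W_{k(e)}$. Finally, put $\sigma=1-1/d$. By (\ref{dim}),
\[
\frac{L_v}{L_w}\le\frac{\dim P_{d-1}}{r\dim P_0}
=\frac{\Gamma(Kr+\sigma)}{r\,\Gamma(Kr)\,\Gamma(1+\sigma)}
\le\frac{(Kr)^\sigma}{r\,\Gamma(1+\sigma)}
=\frac{d^{1/d}}{\Gamma(2-1/d)}\cdot\frac K{(d!\,K)^{1/d}} .
\]
Here we used $\Gamma(u+\sigma)\le u^\sigma\Gamma(u)$, which follows from the log-convexity of $\Gamma$. \qed

\section{Discussion}

We have determined the lowest capacity of storage over graphs for every number of sources, together with the capacity region of almost every graph. On these graphs, Shannon-type inequalities and binary linear codes are enough. The code also does more than was asked. If the constant $1$ in (\ref{cliff}) is replaced by a coefficient that depends on the edge and on $k$, then each edge decodes any prescribed $\F$-linear combination of the sources, at the same rate.

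Several questions remain. Containing $G_K^*$ is sufficient for a graph to have the lowest capacity, but we have no necessary and sufficient condition. The bounds in Theorems \ref{thm:multi} and \ref{thm:hyper} are not exact. Our hard graph is not bipartite for $K\ge2$, so Theorem \ref{thm:main} does not settle the memory--load tradeoff of coded caching. Finally, each source in our code has $2^{NK+K-1}(K-1)!$ field symbols, and it would be useful to know how close much shorter codes can come to the same rate.

\begin{thebibliography}{99}

\bibitem{SG} S. Sahraei and M. Gastpar, ``GDSP: A graphical perspective on the distributed storage systems,'' arXiv:1702.04525, 2017.

\bibitem{LSsecure} Z. Li and H. Sun, ``On extremal rates of secure storage over graphs,'' arXiv:2204.06511, 2022.

\bibitem{LS} Z. Li and H. Sun, ``On extremal rates of storage over graphs,'' arXiv:2210.06363, 2022.

\bibitem{Li} C. T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' \emph{IEEE Transactions on Information Theory}, vol. 69, 2023.

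\bibitem{MN} M. A. Maddah-Ali and U. Niesen, ``Fundamental limits of caching,'' \emph{IEEE Transactions on Information Theory}, vol. 60, 2014.

\bibitem{YMA} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Transactions on Information Theory}, vol. 65, 2019.

\bibitem{ESW} D. Eisenbud and F.-O. Schreyer, with an appendix by J. Weyman, ``Resultants and Chow forms via exterior syzygies,'' \emph{Journal of the American Mathematical Society}, vol. 16, 2003.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, ``Betti numbers of graded modules and cohomology of vector bundles,'' \emph{Journal of the American Mathematical Society}, vol. 22, 2009.

\bibitem{DLW} I. Duursma, X. Li, and H.-P. Wang, ``Multilinear algebra for distributed storage,'' \emph{SIAM Journal on Applied Algebra and Geometry}, vol. 5, 2021.

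\bibitem{Csirmaz} L. Csirmaz, ``Secret sharing on the $d$-dimensional cube,'' \emph{Designs, Codes and Cryptography}, vol. 74, 2015.

\bibitem{MKR} P. N. Muralidhar, D. Katyal, and B. S. Rajan, ``Maddah-Ali-Niesen scheme for multi-access coded caching,'' in \emph{Proc. IEEE Information Theory Workshop}, 2021.

\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic Geometry}. Springer, 1977.

\bibitem{Chevalley} C. Chevalley, \emph{The Algebraic Theory of Spinors}. Columbia University Press, 1954.

\end{thebibliography}
\end{document}
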